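\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
\Large Dual paths and directional transience\\
of random walks in Dirichlet environment
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\paragraph{Abstract} Sabot and Tournier proved that a random walk in an i.i.d.\ Dirichlet environment on $\Z^d$, with weight $\alpha_1$ in direction $e_1$ and weight $\beta_1<\alpha_1$ in direction $-e_1$, is transient in direction $e_1$ with positive probability. We give a one-page proof of this theorem, with the same lower bound $1-\beta_1/\alpha_1$. Performing the steps of an excursion in the opposite order preserves its annealed probability, and turns an excursion to the right of a hyperplane into an excursion to the left. Since the walk starts to the right more often than to the left, it sometimes fails to return. In a last part, we apply the same operation to pairs of paths and obtain almost sure transience in every dimension, without using any directional 0-1 law.
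\par}

\section*{Introduction}

Dirichlet environments form one of the few families of multidimensional random environments for which directional transience can be read off the parameters. The basic result is due to C.~Sabot and L.~Tournier~\cite{ST11}: if the weights are unbalanced along a coordinate axis, the walk escapes along that axis with positive probability.

Their proof rests on the stability of Dirichlet environments under time reversal~\cite{Sabot11}, which holds on finite graphs with divergence-free weights. To apply it, they wrap a slab of $\Z^d$ into a finite cylinder, add a vertex, adjust the boundary weights, and reverse the cycles through the new vertex. They come back to $\Z^d$ by two successive limits, with the help of a lemma of M.~Zerner and F.~Merkl~\cite{ZM} on visits to slabs. Tournier~\cite{Tournier15} extended this construction to rational directions, using only the reversal of annealed cycles; see also the survey~\cite{ST17}. To our knowledge, all existing proofs follow this scheme.

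In this paper we work directly in $\Z^d$, with no auxiliary graph and no approximation. We reverse the \emph{order of the steps} of a path, as in the duality lemma for sums of i.i.d.\ variables (\cite[Section~XII.2]{Feller}). The steps of our walk are not exchangeable, but this operation still preserves the probability of a path whose endpoints are not visited in between. This shows that returning to a hyperplane from the right is exactly as likely as returning to it from the left, and the theorem follows by a subtraction.

The count of edges and vertices behind this duality is the one used for cycles in~\cite[Lemma~1]{ST11}. Moreover, a finite-slab form of our identity between return probabilities appears in~\cite{Tournier15}, among the remarks following Theorem~2, as a by-product of the cylinder construction. Our contribution is to observe that this identity has a direct bijective proof, and that it suffices for the theorem.

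Sections~\ref{sec:dual} and~\ref{sec:transience} contain the whole proof. Section~\ref{sec:as} is a complement, in which duality is used again to show that transience is almost sure.

\section{Definitions and statement of the results}

Let $d\geq1$ and let $\alpha_1,\beta_1,\ldots,\alpha_d,\beta_d$ be positive numbers with sum $\Sigma$. The oriented nearest-neighbour edges of $\Z^d$ carry the weights $\alpha(x,x+e_i)=\alpha_i$ and $\alpha(x,x-e_i)=\beta_i$. Under $\bP$, the vectors $p(x,\cdot)$, $x\in\Z^d$, are independent, and $p(x,\cdot)$ has the Dirichlet distribution with parameters $\alpha(x,\cdot)$. We write $P^{(p)}_x$ for the law of the Markov chain $(X_n)_{n\geq0}$ with transition probabilities $p$ started at $x$. The annealed law from the origin $o$ is $P_o=\bE[P_o^{(p)}(\cdot)]$; we use the same symbol for the joint law of $p$ and the walk. Let $\cF_n=\sigma(X_0,\ldots,X_n)$.

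Set $(a)_m=a(a+1)\cdots(a+m-1)$, with $(a)_0=1$. For any finitely supported family of nonnegative integers $m(x,y)$ indexed by the edges, the usual formula for Dirichlet moments reads
\begin{equation}\label{eq:moments}
\bE\Big[\prod_{(x,y)}p(x,y)^{m(x,y)}\Big]=\frac{\prod_{(x,y)}(\alpha(x,y))_{m(x,y)}}{\prod_x(\Sigma)_{m(x)}},\qquad\text{where } m(x)=\sum_y m(x,y).
\end{equation}
For a nearest-neighbour path $\gamma=(x_0,\ldots,x_n)$, let $p(\gamma)=p(x_0,x_1)\cdots p(x_{n-1},x_n)$. If $x_0=o$, the annealed probability that the walk begins with $\gamma$ is $\bE[p(\gamma)]$. It is given by~\eqref{eq:moments}, where $m(x,y)$ counts the crossings of $(x,y)$ by $\gamma$ and $m(x)$ counts its departures from $x$. Taking the quotient of two such expressions gives the familiar reinforcement rule (cf.~\cite{ES02}): for $y$ adjacent to $X_n$,
\begin{equation}\label{eq:urn}
P_o(X_{n+1}=y\mid\cF_n)=\frac{\alpha(X_n,y)+\#\{i<n:(X_i,X_{i+1})=(X_n,y)\}}{\Sigma+\#\{i<n:X_i=X_n\}}.
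\end{equation}

\paragraph{Duality} The \emph{dual} of a path $\gamma=(x_0=o,x_1,\ldots,x_n)$ is the path from $o$ that makes the same steps in the opposite order:
$$\gamma^*=(o,\ x_n-x_{n-1},\ x_n-x_{n-2},\ \ldots,\ x_n-x_0).$$
Clearly $\gamma^{**}=\gamma$. We call $x_1,\ldots,x_{n-1}$ the \emph{intermediate} vertices of $\gamma$.

\begin{prop}\label{prop:dual}
If neither $x_0$ nor $x_n$ is an intermediate vertex of $\gamma$, then $\bE[p(\gamma^*)]=\bE[p(\gamma)]$.
\end{prop}

\paragraph{Directional transience} The \emph{level} of a vertex $x$ is $x\cdot e_1$. Let
$$S_n=X_n\cdot e_1,\qquad D=\inf\{n\geq0:S_n<0\},\qquad R=\inf\{n\geq1:S_n=0\}.$$
The following is Theorem~1 of~\cite{ST11}, together with the bound obtained in its proof.

\begin{thm}\label{thm:main}
If $\alpha_1>\beta_1$, then
$$P_o(X_n\cdot e_1\to+\infty)\ \geq\ P_o(D=\infty)\ \geq\ 1-\frac{\beta_1}{\alpha_1}\ >\ 0.$$
\end{thm}

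The next statement contains the corollary of~\cite{ST11} and the two conjectures made there.

\begin{thm}\label{thm:as}
If $\alpha_1>\beta_1$, then, in every dimension,
$$P_o(X_n\cdot e_1\to+\infty)=1\qquad\text{and}\qquad P_o(D=\infty)=1-\frac{\beta_1}{\alpha_1}.$$
\end{thm}

\paragraph{Remark} Theorem~\ref{thm:as} is also known. Its first part follows from Theorem~\ref{thm:main} and a directional 0-1 law, due to Zerner and Merkl~\cite{ZM} for $d=2$ and to \'E.~Bouchet~\cite{Bouchet} for $d\geq3$ (a recent preprint~\cite{OpenAI} treats general elliptic i.i.d.\ environments for $d\geq3$). Its second part is due to Tournier~\cite{Tournier15}. We use none of these results.

\section{Dual paths. Proof of Proposition~\ref{prop:dual}}\label{sec:dual}

We compare the expressions~\eqref{eq:moments} for $\gamma$ and for $\gamma^*$.

The map $(x,y)\mapsto(x_n-y,\,x_n-x)$ is a bijection of the set of edges. It preserves the step $y-x$, hence the weight, and it sends the successive edges of $\gamma$ to those of $\gamma^*$, taken in the opposite order. The two numerators are therefore equal.

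The denominator for $\gamma$ depends only on the multiplicities in the list $x_0,\ldots,x_{n-1}$. The path $\gamma^*$ departs from the vertices $x_n-x_k$, $1\leq k\leq n$, so its denominator is the same function of the multiplicities in the list $x_1,\ldots,x_n$. By assumption, each list consists of the intermediate vertices of $\gamma$ and one further vertex, which occurs once. The two denominators are thus equal as well. \qed

\section{Directional transience. Proof of Theorem~\ref{thm:main}}\label{sec:transience}

Call a path $(x_0=o,\ldots,x_n)$, $n\geq2$, a \emph{right excursion} if $x_n$ has level $0$ and all intermediate vertices have positive level. Define \emph{left excursions} likewise, with negative levels. When $x_n$ has level $0$, the level of $x_n-x_k$ is the opposite of that of $x_k$. Hence $\gamma\mapsto\gamma^*$ is a bijection from right excursions to left excursions. Proposition~\ref{prop:dual} applies to each excursion, since its intermediate vertices avoid level $0$. Summing over all right excursions, we get
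\begin{equation}\label{eq:key}
P_o(S_1=1,\ R<\infty)=P_o(S_1=-1,\ R<\infty).
\end{equation}
The right-hand side is at most $P_o(S_1=-1)=\beta_1/\Sigma$, whereas $P_o(S_1=1)=\alpha_1/\Sigma$. Therefore
\begin{equation}\label{eq:escape}
P_o(S_1=1,\ R=\infty)\geq\frac{\alpha_1-\beta_1}{\Sigma}.
\end{equation}
On the other hand, the Markov property at time $1$ gives
\begin{equation}\label{eq:firststep}
P_o(S_1=1,\ R=\infty)=\bE\big[p(o,e_1)\,P^{(p)}_{e_1}(S_n\geq1\text{ for all }n)\big]=\frac{\alpha_1}{\Sigma}\,P_o(D=\infty).
\end{equation}
Indeed, the second factor in the expectation involves only the environment at positive levels, so it is independent of $p(o,e_1)$, and its mean is $P_o(D=\infty)$ by translation invariance. From~\eqref{eq:escape} and~\eqref{eq:firststep} we obtain $P_o(D=\infty)\geq1-\beta_1/\alpha_1$.

The theorem now follows from the next lemma. It is a special case of~\cite[Lemma~4]{ZM}, for which the reinforcement rule provides a quick proof.

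\begin{lemme}\label{lem:levels}
$P_o$-almost surely, if $(S_n)_n$ is bounded below, then $S_n\to+\infty$.
\end{lemme}

\begin{proof}
Fix $k\in\Z$. By~\eqref{eq:urn}, at the $(j+1)$-th visit to level $k$, the conditional probability given the past that the next step is $-e_1$ is at least $\beta_1/(\Sigma+j)$. These bounds have an infinite sum. Recall L\'evy's extension of the Borel--Cantelli lemma (\cite[12.15]{Williams}): if $B_n\in\cF_n$ for all $n$, then almost surely on $\{\sum_nP_o(B_{n+1}\mid\cF_n)=\infty\}$, infinitely many $B_n$ occur. Take $B_{n+1}=\{S_n=k,\,S_{n+1}=k-1\}$. We find that, almost surely, if level $k$ is visited infinitely often, then so is level $k-1$, and by induction so is every lower level. A walk whose level is bounded below thus visits each level finitely many times, whence $S_n\to+\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. \qed

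\paragraph{Remark (other directions)} The argument also shows that $P_o(X_n\cdot\ell\to+\infty)>0$ for every $\ell\in\mathbb{R}^d$ with $E_o[X_1\cdot\ell]>0$; for rational $\ell$, this is Theorem~1 of~\cite{Tournier15}. It suffices to average over the position of the hyperplane. Let $Y_n=X_n\cdot\ell$. To a path $\gamma=(x_0=o,\ldots,x_n)$ with $n\geq2$ and $y_k=x_k\cdot\ell$, associate the possibly empty intervals
$$I(\gamma)=\Big[\max(0,y_n),\ \min_{0<k<n}y_k\Big),\qquad J(\gamma)=\Big(\max_{0<k<n}y_k,\ \min(0,y_n)\Big].$$
Then $J(\gamma^*)=y_n-I(\gamma)$, and Proposition~\ref{prop:dual} applies whenever $I(\gamma)\neq\emptyset$. Decomposing according to the path followed until the walk first comes back across height $t$, we get
\begin{align*}
\int_0^\infty P_o(Y_1>t,\ \exists n\geq2:Y_n\leq t)\,dt&=\sum_\gamma|I(\gamma)|\,\bE[p(\gamma)]=\sum_\gamma|J(\gamma)|\,\bE[p(\gamma)]\\
&=\int_{-\infty}^0P_o(Y_1<t,\ \exists n\geq2:Y_n\geq t)\,dt\ \leq\ E_o[Y_1^-].
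\end{align*}
Subtracting from $E_o[Y_1^+]$ gives $\int_0^\infty P_o(\forall n\geq1,\,Y_n>t)\,dt\geq E_o[Y_1]>0$. Finally, rescale $\ell$ so that $u\cdot\ell=-1$ for some lattice step $u$. The proof of Lemma~\ref{lem:levels} then applies, with $u$ in place of $-e_1$ and $\lfloor x\cdot\ell\rfloor$ as the level of $x$.

\section{Almost sure transience. Proof of Theorem~\ref{thm:as}}\label{sec:as}

We bound in $L^2$ the density of the environment seen by the walk when it first reaches a given level. Moment bounds on such densities were obtained by time reversal in~\cite{Sabot13,Bouchet}, for invariant measures on tori of dimension $d\geq3$. The use of the martingale $h(X_n)$ below is borrowed from the planar 0-1 law~\cite{ZM,Zerner}.

For $L\geq1$, let $T_L=\inf\{n\geq0:S_n=L\}$. Let $\cC_L$ be the set of paths from $o$ to level $L$ whose intermediate vertices have levels strictly between $0$ and $L$. Then $\gamma\mapsto\gamma^*$ is a bijection of $\cC_L$, and
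\begin{equation}\label{eq:crossings}
\sum_{\gamma\in\cC_L}p(\gamma^*)=\sum_{\gamma\in\cC_L}p(\gamma)=P_o^{(p)}(T_L<R)\leq1.
\end{equation}
Denote by $\bar\gamma$ the translate of $\gamma$ that \emph{ends} at $o$, and set $Z_L=\sum_{\gamma\in\cC_L}p(\bar\gamma)$.

\begin{lemme}\label{lem:L2}
For every $L\geq1$, $\ \bE[Z_L^2]\leq1+1/\Sigma$.
\end{lemme}

\begin{proof}
Let $\gamma,\sigma\in\cC_L$, and apply~\eqref{eq:moments} to $p(\bar\gamma)p(\bar\sigma)$ and to $p(\gamma^*)p(\sigma^*)$. The weight-preserving map $(x,y)\mapsto(-y,-x)$ sends the edges of the first pair of paths to those of the second, with multiplicities. The map $x\mapsto-x$ does the same for the intermediate vertices, and in each pair these lie on other levels than the starting points. So the two expressions differ only in the contribution of the starting points to the denominator. This contribution is $\Sigma^2$ or $\Sigma(\Sigma+1)$ for the first pair, and $\Sigma(\Sigma+1)$ for the second, since $\gamma^*$ and $\sigma^*$ both start at $o$. Hence
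$$\bE[p(\bar\gamma)p(\bar\sigma)]\leq\Big(1+\frac1\Sigma\Big)\,\bE[p(\gamma^*)p(\sigma^*)].$$
Sum over $\gamma$ and $\sigma$, and use~\eqref{eq:crossings}.
\end{proof}

Let $A=\{S_n\to+\infty\}$ and $h(x)=P_x^{(p)}(A)$. By the Markov property and L\'evy's upward theorem (\cite[14.2]{Williams}), $h(X_n)=P_o^{(p)}(A\mid\cF_n)$ converges almost surely to ${\bf 1}_A$. The event $\{S_1=1,R=\infty\}$ has probability $c>0$ by~\eqref{eq:escape}, and on this event $A$ holds almost surely by Lemma~\ref{lem:levels}. Thus, almost surely on this event, $T_L<R$ for all $L$ and $h(X_{T_L})\to1$. By Fatou's lemma, for every $\varepsilon>0$,
$$c\leq\liminf_{L\to\infty}P_o\big(T_L<R,\ h(X_{T_L})>1-\varepsilon\big).$$
Decompose the last probability according to the path $\gamma\in\cC_L$ followed up to time $T_L$, and in each term translate the environment so that this path ends at $o$. Together with the Cauchy--Schwarz inequality and Lemma~\ref{lem:L2}, this gives
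$$P_o\big(T_L<R,\ h(X_{T_L})>1-\varepsilon\big)=\bE\big[Z_L{\bf 1}_{\{h(o)>1-\varepsilon\}}\big]\leq\sqrt{(1+1/\Sigma)\,\bP(h(o)>1-\varepsilon)}.$$
Letting $L\to\infty$ and then $\varepsilon\to0$, we conclude that $\bP(h(o)=1)>0$.

Now $h\leq1$, $h(x)=\sum_yp(x,y)h(y)$, and all the transition probabilities are positive. Hence $h(o)=1$ if and only if $h(x)=1$ for all $x$. The latter event is translation invariant, so its probability is $0$ or $1$ by ergodicity of the product measure $\bP$. It therefore has probability $1$, which means that $P_o(A)=1$.

In particular, after a first step to level $-1$, the walk almost surely comes back to level $0$. The right-hand side of~\eqref{eq:key} is then exactly $\beta_1/\Sigma$, so~\eqref{eq:escape} is an equality, and~\eqref{eq:firststep} yields $P_o(D=\infty)=1-\beta_1/\alpha_1$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{Bouchet} \'E.~Bouchet, Sub-ballistic random walk in Dirichlet environment. \emph{Electron. J. Probab.} 18 (2013), no.~58.

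\bibitem{ES02} N.~Enriquez and C.~Sabot, Edge oriented reinforced random walks and RWRE. \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 941--946.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{OpenAI} OpenAI, A directional zero--one law under strict ellipticity. Preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Sabot11} C.~Sabot, Random walks in random Dirichlet environment are transient in dimension $d\geq3$. \emph{Probab. Theory Related Fields} 151 (2011), 297--317.

\bibitem{Sabot13} C.~Sabot, Random Dirichlet environment viewed from the particle in dimension $d\geq3$. \emph{Ann. Probab.} 41 (2013), 722--743.

\bibitem{ST11} C.~Sabot and L.~Tournier, Reversed Dirichlet environment and directional transience of random walks in Dirichlet environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 1--8. arXiv:0905.3917.

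\bibitem{ST17} C.~Sabot and L.~Tournier, Random walks in Dirichlet environment: an overview. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 26 (2017), 463--509.

\bibitem{Tournier15} L.~Tournier, Asymptotic direction of random walks in Dirichlet environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 716--726. arXiv:1205.6199.

\bibitem{Williams} D.~Williams, \emph{Probability with Martingales}. Cambridge University Press, 1991.

\bibitem{Zerner} M.~Zerner, The zero-one law for planar random walks in i.i.d.\ random environments revisited. \emph{Electron. Commun. Probab.} 12 (2007), 326--335.

\bibitem{ZM} M.~Zerner and F.~Merkl, A zero-one law for planar random walks in random environment. \emph{Ann. Probab.} 29 (2001), 1716--1732.

\end{thebibliography}
}

\end{document}
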